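\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\At}{\operatorname{At}}
\begin{document}

\title{Ample subsheaves of the tangent bundle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a complex projective manifold whose tangent bundle
contains an ample locally free sheaf $\cE\neq0$ is a projective space, and that
$\cE$ is the tangent bundle or a sum of copies of $\cO(1)$. This is due to
Campana and Peternell in corank at most two, and to Andreatta and Wi\'sniewski
in general. The proof covers all ranks and works with the rational curves
through a single point. It does not assume the theorems of Mori and Wahl, and it
uses no adjunction theory, rational quotients or varieties of minimal rational
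tangents.
\end{abstract}

\maketitle

\section*{Introduction}

This note explains, as directly as we can, why an ample subsheaf of the tangent
bundle forces a manifold $X$ of dimension $n$ to be $\PP_n$. Mori [Mo 79] proved
this when the subsheaf is $T_X$, and Wahl [Wa 83] when it has rank one. Campana
and Peternell asked whether the rank matters, and obtained the following
statement for $r\ge n-2$ [CP 98, Theorem 1.1]. We prove it for every $r$.

\medskip
{\bf Theorem (1.1)} \ {\it Let $X$ be a complex projective manifold of dimension
$n$ and $\cE\subset T_X$ an ample locally free subsheaf of rank $r\ge1$. Then
$X\simeq\PP_n$, and either $\cE=T_X$ or $\cE\simeq\cO(1)^{\oplus r}$.}
\medskip

The proof in [CP 98] uses Mori's theorem, rational quotients, and the
classification of the pairs $(X,\cE)$ for which $K_X+\det\cE$ is not nef.
Andreatta and Wi\'sniewski [AW 01] removed the restriction on $r$, assuming the
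theorems of Mori and Wahl.

The simplest proof known to us, and the closest to ours, is Araujo's [Ar 06],
which assumes neither theorem. Using results of Kebekus [Ke 02] and Hwang--Mok
[HM 04] on the tangent map, she shows that the variety of minimal rational
tangents is a union of linear spaces, and then that it is irreducible. She
builds a projective bundle on an open subset of $X$, extends it in codimension
one, and rules out a base of positive dimension by [CP 98, Lemma 1.2]. Families
of curves which can break require a further argument. Liu [Li 19], who also
allows $\cE$ not to be locally free, starts from the same projective bundle and
concludes by weak positivity of direct images.

We construct no fibration of $X$ and do not study the tangent map. The argument
has two parts.
\begin{itemize}
\item[(1)] Minimal rational curves through a very general point $x$ sweep out a
normal variety, finite over $X$, which is smooth except possibly at one point.
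A local section of $\cE$ gives a vector field which moves that point. So the
variety is smooth, and it follows quickly that it is some $\PP_m$. This
settles the case $r=n$.
\item[(2)] If $r<n$, then $\cE$ lifts to the Atiyah extension of an ample line
bundle. The vectors of $\cE$ which lift to the Euler field form a closed set
$\Sigma$ missing the zero section, so $\dim\Sigma<r$. Our $\PP_m$ contains a
$\PP_{r-1}$ which maps onto a component of $\Sigma$. Its image in $X$ therefore
meets a finite set chosen before $x$, and this forces $m=n$.
\end{itemize}
Like the earlier proofs, we start from Miyaoka's uniruledness criterion and the
basic deformation theory of rational curves. Part (1) also uses the
Kobayashi--Ochiai criterion. Part (2) uses two textbook theorems on arbitrary
ample bundles, due to Le Potier and to Fulton--Lazarsfeld. All of these are
stated in sect.~0.

Several ideas are borrowed. The family of curves in (1) and its identification
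with a blown-up projective space come from [Mo 79], and the conclusion of (1) is
reached by other means in [Ar 06]. That a vector field cannot move an isolated
singularity goes back to Zariski and Seidenberg. It appears in Wahl's work on
the affine cone over $X$, as does the lifting in (2) for $r=1$. A related
lifting through the toric Euler sequence is used in [FS 26]. The idea of
finishing with a common point is that of Araujo--Druel [AD 13, Proposition 5.3]
and [Li 19]. What we believe to be new is the use of a vector field to prove
smoothness in (1), and the use of $\Sigma$ to find the common point in (2).

\section*{0. Notation and standard facts}

We work over $\CC$. Throughout, $X$ is a connected projective manifold of
dimension $n$ and $L$ is an ample line bundle on $X$. A subsheaf need not be a
subbundle. A rational curve is a non-constant map $f\colon\PP_1\to X$. It is
{\it free} if $f^*T_X$ is nef, and {\it very free} if $f^*T_X$ is ample. Since
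$df\ne0$, some summand of $f^*T_X$ has degree at least $2$. Hence a very free
curve has $\deg f^*T_X\ge n+1$.

\medskip
{\bf (0.1)} (Miyaoka [Mi 87].) If $X$ is not uniruled, then $\Omega^1_X$ is nef
on a general complete intersection curve of sufficiently ample divisors.

On a curve, a nef bundle has no non-zero map to the dual of an ample bundle. So
$X$ is uniruled as soon as $T_X$ contains a non-zero ample locally free sheaf.

\medskip
{\bf (0.2)} ([Ko 96, II.3.11], [De 01, Chapter 4].) Every rational curve through
a very general point $x\in X$ is free. If $z\in X$ is given, then for very
general $x$ every rational curve through both $z$ and $x$ is very free. Both
facts are consequences of generic smoothness.

\medskip
{\bf (0.3)} ([Mo 79], [Ko 96, II.1--II.3].) Let $X$ be uniruled, and assume that
all rational curves through $x$ are free. Consider the rational curves $f$ with
$f(0)=x$ and $\deg f^*L$ minimal, and let $H$ be a connected component of the
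scheme which parametrizes them. Write $\deg f^*T_X=m+1$ for $f\in H$, so that
$m\ge1$. Let $F\colon H\times\PP_1\to X$ be the evaluation, $\pi$ the projection
to $H$, and $H_0=H\times\{0\}$. Then $H$ is smooth,
\[
T_H=\pi_*\bigl(F^*T_X(-H_0)\bigr),
\]
and $dF$ is given on $\pi^*T_H$ by evaluation of sections.

Dividing by ${\rm Aut}(\PP_1,0)$ turns $\pi$ into a $\PP_1$-bundle
$p\colon U\to M$ over a projective manifold of dimension $m-1$. The quotient map
$q\colon H\times\PP_1\to U$ is smooth and surjective, and $D=q(H_0)$ is a
section of $p$. We have $F=\eta\circ q$ for a morphism $\eta\colon U\to X$ with
$\eta(D)=\{x\}$. A given curve in $X$ is the image of only finitely many fibers
of $p$.

\medskip
{\bf (0.4)} (Kobayashi--Ochiai [KO 73].) If $Y$ is a projective manifold of
dimension $d\ge1$ and $-K_Y=kN$ with $N$ an ample line bundle and $k\ge d+1$,
then $(Y,N)\simeq(\PP_d,\cO(1))$.

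\medskip
{\bf (0.5)} Let $\cE$ be any ample vector bundle of rank $r$ on $X$, with total
space $E$.
\begin{itemize}
\item[(a)] (Le Potier; see [La 04, Theorem 7.3.5].) We have
$H^i(X,K_X\otimes\cE)=0$ for $i\ge r$. By Serre duality, $H^1(X,\cE^*)=0$ if
$r<n$.
\item[(b)] (Fulton--Lazarsfeld [FL 83]; see [La 04, \S8.2].) An irreducible
closed $\CC^*$-stable subvariety of $E$ of dimension $r$ has strictly positive
intersection number with the zero section.
\end{itemize}

\medskip
{\bf (0.6)} (Atiyah [At 57].) The $\CC^*$-invariant vector fields on the
complement of the zero section of $L$ form a vector bundle $\At(L)$ on $X$. It
sits in an exact sequence
\[
0\to\cO_X\xrightarrow{\ \varepsilon\ }\At(L)\to T_X\to0,
\]
where $\varepsilon$ is the Euler field. The class of this extension in
$H^1(X,\Omega^1_X)$ is a non-zero multiple of $c_1(L)$. For a morphism of
manifolds $g\colon Y\to X$ we have
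\[
\At(g^*L)=T_Y\times_{g^*T_X}g^*\At(L),
\]
with Euler field $(0,g^*\varepsilon)$. Since $h^1(\PP_m,\Omega^1)=1$, the
sequence of any ample line bundle on $\PP_m$ is the Euler sequence, up to a
non-zero scalar factor in its first map.

\section*{1. Proof of the characterization}

Our goal is

\medskip
{\bf 1.1 Theorem} \ {\it Let $\cE\subset T_X$ be an ample locally free subsheaf
of rank $r\ge1$. Then $X\simeq\PP_n$, and either $\cE=T_X$ or
$\cE\simeq\cO(1)^{\oplus r}$.}
\medskip

We need three lemmas. The first is the well-known case of projective space
itself.

\medskip
{\bf 1.2 Lemma} \ {\it Let $\cF\subset T_{\PP_m}$ be an ample locally free
subsheaf of rank $r\ge1$. Then $\cF=T_{\PP_m}$ or $\cF\simeq\cO(1)^{\oplus r}$.}
\medskip

{\bf Proof.} Choose a point $y$ at which $\cF\to T_{\PP_m}$ is injective on
fibers. For every line $\ell$ through $y$, the bundle $\cF|_\ell$ is an ample
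subsheaf of $T_\ell\oplus\cO(1)^{\oplus(m-1)}$. So $\deg\cF$ is $r$ or $r+1$.

If the degree is $r$, then $\cF(-1)$ is trivial on every line, hence trivial
[OSS 80, I, Theorem 3.2.1]. If it is $r+1$, then $\cF|_\ell$ has a summand
$\cO(2)$, which must map isomorphically onto $T_\ell$. The fiber of $\cF$ at $y$
thus contains every tangent direction, and $r=m$. The determinant of the
inclusion is then a non-zero map between line bundles of the same degree, so
$\cF=T_{\PP_m}$. \qed

\medskip
The second lemma is a standard consequence of (0.5)(b); compare
[Fu 84, \S12.1].

\medskip
{\bf 1.3 Lemma} \ {\it Let $E$ be the total space of an ample vector bundle of
rank $r$ on $X$. If a Zariski closed set $\Sigma\subset E$ does not meet the
zero section, then $\dim\Sigma\le r-1$.}
\medskip

{\bf Proof.} Otherwise $\Sigma$ contains an irreducible closed subvariety $Y$ of
dimension $r$. Take the closure in $E\times\CC$ of the set of all $(te,t)$ with
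$e\in Y$ and $t\ne0$. Its fiber over $t=1$ is $Y$. Its fiber over $t=0$ is
non-empty, $\CC^*$-stable and of pure dimension $r$. The two fibers are
rationally equivalent cycles on $E$, so they have the same intersection number
with the zero section. This number is zero for the first and positive for the
second by (0.5)(b), a contradiction. \qed

\medskip
The third lemma is part (1) of the introduction.

\medskip
{\bf 1.4 Lemma} \ {\it Let $\cE\subset T_X$ be as in (1.1). Let $x$ be a point
at which $\cE\to T_X$ is injective on fibers, and through which all rational
curves are free. Then for some $m\ge1$ there is a finite morphism
$g\colon\PP_m\to X$ such that
\begin{itemize}
\item[(a)] $x\in g(\PP_m)$, and $g^*T_X$ has degree $m+1$ on lines;
\item[(b)] the map $g^*\cE\to g^*T_X$ equals $dg\circ j$ for an injection of
sheaves $j\colon g^*\cE\to T_{\PP_m}$.
\end{itemize}}
\medskip

{\bf Proof.} By (0.1) we may use the family (0.3). If $m=1$, take any $g\in H$.
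Being free of degree $2$, it has
$g^*T_X=dg(T_{\PP_1})\oplus\cO^{\oplus(n-1)}$, and the ample bundle $g^*\cE$
maps into the first summand. From now on let $m\ge2$.

\medskip
{\bf (1.4.1)} {\it Every curve contracted by $\eta$ lies in $D$.}

This is the usual bend-and-break argument. Suppose that an irreducible curve
$B\not\subset D$ is contracted. It is not a fiber of $p$. Pulling $p$ back to
the normalization of $B$ gives a ruled surface with two distinct sections $B'$
and $D'$, both contracted in $X$. The image of this surface in $X$ has dimension
two, so the pull-back $L'$ of $L$ satisfies $L'^2>0$ and
$L'\cdot B'=L'\cdot D'=0$. Now $B'-D'$ is numerically a multiple of a fiber and
is orthogonal to $L'$, so $B'\equiv D'$. Then $D'^2=B'\cdot D'\ge0$, contrary to
the Hodge index theorem.

Consider the Stein factorization
\[
\eta\colon U\xrightarrow{\ c\ }Z\xrightarrow{\ g\ }X .
\]
Here $Z$ is a normal projective variety and $g$ is finite. By what we have just
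shown, $c$ contracts $D$ to a point $o$ over $x$, and maps $U\setminus D$
isomorphically onto $Z^\circ=Z\setminus\{o\}$. In particular $Z^\circ$ is smooth
of dimension $m$.

\medskip
{\bf (1.4.2)} {\it Over $Z^\circ$, the map $g^*\cE\to g^*T_X$ factors through
$dg$.}

For every $f\in H$, ampleness shows that $f^*\cE(-1)$ is globally generated and
has no $H^1$. By base change, the evaluation map
\[
\pi^*\pi_*\bigl(F^*\cE(-H_0)\bigr)\to F^*\cE(-H_0)
\]
is surjective. The sheaf $\pi_*(F^*\cE(-H_0))$ maps to
$\pi_*(F^*T_X(-H_0))=T_H$. So, away from $H_0$, the image of $F^*\cE$ in
$F^*T_X$ is contained in the image of $dF$. As $q$ is smooth and surjective, the
image of $\eta^*\cE$ is contained in that of $d\eta$ on
$U\setminus D\simeq Z^\circ$. Finally $dg$ is injective as a map of sheaves on
$Z^\circ$, because $g$ is finite and the characteristic is zero. This gives the
factorization $j\colon g^*\cE|_{Z^\circ}\to T_{Z^\circ}$.

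\medskip
{\bf (1.4.3)} {\it $Z$ is smooth.}

Near $x$, choose a section $v$ of $\cE\subset T_X$ and a function $t$ with
$(vt)(x)\ne0$. Then $\partial=j(g^*v)$ is a vector field on a punctured
neighborhood of $o$. Since $Z$ is normal of dimension at least two, $\partial$
is a derivation of $\cO_{Z,o}$. Moreover $\partial(t\circ g)=(vt)\circ g$ does
not vanish at $o$.

Embed the germ $(Z,o)$ in some $\CC^k$ and extend $\partial$ to a holomorphic
vector field there. The extension is non-zero at $o$ and preserves the ideal of
$Z$. Its local flow therefore preserves $Z$ and carries $o$ to points of
$Z^\circ$. Hence $Z$ is smooth at $o$.

It follows that $j$ extends over $o$, still with $dg\circ j$ equal to the given
map. The extension is injective on the fiber at $o$, hence injective as a map of
sheaves.

\medskip
{\bf (1.4.4)} {\it $Z\simeq\PP_m$, and the fibers of $p$ become the lines
through $o$.}

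Put $N=\cO_D(-D)$, and let $A$ be a general hyperplane section of $U$. Since $A$
meets $D$, we have $c^*(c_*A)=A+bD$ with $b>0$. Restriction to $D$ gives
$bN=A|_D$, so $N$ is ample.

Along $D$ the differential $dc$ kills $T_D$, so the Jacobian determinant of $c$
vanishes on $D$ to some order $a\ge m-1$. Thus $K_U=c^*K_Z+aD$, and by
adjunction
\[
-K_D=(a+1)N,\qquad a+1\ge\dim D+1 .
\]
By (0.4), $M\simeq D\simeq\PP_{m-1}$ and $N=\cO(1)$. The sequence
\[
0\to\cO\to p_*\cO_U(D)\to\cO(-1)\to0
\]
on $\PP_{m-1}$ splits, because $H^1(\cO(1))=0$. So $U$ is the $\PP_1$-bundle of
$\cO\oplus\cO(-1)$, and $D$ is its section with normal bundle $\cO(-1)$. In other
words, $U$ is the blow-up of $\PP_m$ at a point, $D$ is the exceptional divisor,
and $p$ is the projection from that point. Both $Z$ and $\PP_m$ are normal and
arise from $U$ by contracting exactly $D$, so they are isomorphic.

Property (a) now follows from the definition of $m$ in (0.3), and (b) was proved
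in (1.4.2) and (1.4.3). \qed

\medskip
We turn to the proof of (1.1).

\medskip
{\bf (1.5)} {\it It suffices to find a point $x$ for which (1.4) gives
$m\ge n$.}

Indeed, $m=n$ in that case, since $g$ is finite. By (1.4)(a), the Jacobian
determinant of $g$ is a non-zero section of a line bundle of degree $0$ on
$\PP_n$. So $g$ is \'etale, and
\[
1=\chi(\cO_{\PP_n})=\deg g\cdot\chi(\cO_X)
\]
shows that $g$ is an isomorphism. Lemma 1.2 then describes $\cE$.

\medskip
{\bf (1.6)} Case $r=n$.

By (0.2), Lemma 1.4 applies to a very general point, and (1.4)(b) gives
$m\ge r=n$.

\medskip
{\bf (1.7)} Case $r<n$.

The obstruction to lifting $\cE\to T_X$ through the sequence (0.6) lies in
$H^1(X,\cE^*)$, which vanishes by (0.5)(a). Fix a lifting
$\lambda\colon\cE\to\At(L)$. Let $\tau\colon E\to X$ be the total space of
$\cE$, and put
\[
\Sigma=\{\,e\in E\mid\lambda(e)=\varepsilon(\tau(e))\,\}.
\]
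This set is Zariski closed. It misses the zero section, because $\varepsilon$
vanishes nowhere. By (1.3),
\[
\dim\Sigma\le r-1. \tag{$*$}
\]
Pick one point on each irreducible component of $\Sigma$, and let $S\subset X$
be the finite set of their images under $\tau$. By (0.2) we can now choose
$x\notin S$ satisfying the hypotheses of (1.4), and such that every rational
curve joining $x$ to a point of $S$ is very free. Let $g\colon\PP_m\to X$ and
$j$ be given by (1.4).

\medskip
{\bf (1.7.1)} {\it The image of $g$ meets $S$.}

View $\PP_m$ as the space of lines in a vector space $V$. By (1.4)(b) and (0.6),
the pair $(j,g^*\lambda)$ defines a map
\[
\mu\colon g^*\cE\to\At(g^*L)\simeq V\otimes\cO(1)
\]
which lifts $j$, and is therefore injective. The Euler sequence does not split,
so $j$ is not an isomorphism. Since $g^*\cE$ is ample, (1.2) gives
$g^*\cE\simeq\cO(1)^{\oplus r}$. Thus $\mu$ is a constant matrix of rank $r$. It
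identifies $g^*\cE$ with $W\otimes\cO(1)$ for an $r$-dimensional subspace
$W\subset V$.

Let $\Lambda\simeq\PP_{r-1}$ be the space of lines in $W$. At a point
$[w]\in\PP_m$ the Euler field lies in $\CC w\otimes\cO(1)$. Along $\Lambda$ it
therefore equals $\mu(s)$ for a section $s$ of $g^*\cE|_\Lambda$. Projecting to
$g^*\At(L)$, we get $(g^*\lambda)(s)=g^*\varepsilon$ on $\Lambda$. This says that
$s$ defines a morphism
\[
\sigma\colon\Lambda\to\Sigma\qquad\text{with}\qquad\tau\circ\sigma=g|_\Lambda .
\]
As $\Lambda$ is projective and $g$ is finite, $\sigma(\Lambda)$ is closed and
irreducible of dimension $r-1$. By $(*)$ it is a whole irreducible component of
$\Sigma$. Hence $g(\Lambda)$ contains a point $z\in S$.

\medskip
{\bf (1.7.2)} Join a preimage of $x$ to a preimage of $z$ by a line
$\ell\subset\PP_m$. By the choice of $x$, the rational curve $g|_\ell$ is very
free. Therefore
\[
m+1=\deg\,(g^*T_X|_\ell)\ge n+1,
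\]
and (1.5) completes the proof of (1.1). \qed

\medskip
{\bf 1.8 Remark} \ The set $\Sigma$ is easy to see in the model case. An
inclusion $\cO(1)^{\oplus r}\subset T_{\PP_n}$ with $r<n$ is tangent to the
fibers of the projection from a linear subspace $\PP_{r-1}$, and $\Sigma$ is a
copy of this center. So (1.7) constructs the center of the projection before $X$
is known to be a projective space. The proof of (1.4) uses the ampleness of
$\cE$ only on rational curves through $x$. Its ampleness on all of $X$ is used
in (1.7), through the lifting $\lambda$ and the bound $(*)$.

\end{document}
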